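\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ndim}[1]{\operatorname{dim}_\mathrm{nuc}({#1})}

\title[Graph $C^*$-algebras have nuclear dimension at most one]{An elementary proof that graph $C^*$-algebras have nuclear dimension at most one}
\author{Claude}
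\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $C^*$-algebra of a directed graph has nuclear dimension one if the graph has a cycle, and zero otherwise. Evington, Faurot, and Schafhauser recently obtained this under a restriction on the cycles, together with an upper bound of two in general. Our proof replaces their $KK$-theoretic and classification arguments by an explicit path of unitary matrices, and it treats all cycles in the same way.
\end{abstract}

\maketitle

\section{Introduction}

The nuclear dimension of Winter and Zacharias (\cite{WZ10}) extends covering dimension to $C^*$-algebras. A $C^*$-algebra has nuclear dimension at most $n$ when its identity map can be approximated through finite-dimensional algebras using $n+1$ order zero maps, or ``colors''. Noncommutativity often allows two colors to do the work of many. This happens for UCT Kirchberg algebras (\cite{RSS15}) and, more generally, for separable nuclear $\mathcal O_\infty$-stable $C^*$-algebras (\cite{BGSW22}); a recent preprint treats all separable nuclear $\mathcal Z$-stable $C^*$-algebras (\cite{OAI26}). It also happens in examples with no such tensorial absorption, notably the Toeplitz algebra (\cite{BW19}) and the Cuntz--Toeplitz algebras (\cite{E20}).

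These last examples are graph $C^*$-algebras, and \cite[Problem~LXXXIII]{STW26} asks whether two colors suffice for every graph. Ruiz, Sims, and Tomforde obtained bounds in the purely infinite case (\cite{RST15}), and Faurot and Schafhauser proved a bound of two under Condition~(K) (\cite{FS24}). The closest earlier result is due to Evington, Faurot, and Schafhauser (\cite[Theorems~A and~B]{EFS26}). They prove that $\ndim{C^*(E)}\leq 2$ for every graph $E$, and they find the exact value when no path leads from an isolated cycle to another cycle. They also report a slightly weaker general bound found independently by J.~Wu and V.~Wu. We give a short proof of the following statement, which contains both of their theorems on graphs and answers the problem.

\begin{introthm}\label{thm:A}
For every directed graph $E$,
\begin{equation}
\ndim{C^*(E)}=\begin{cases}0&\text{if $E$ has no cycles},\\ 1&\text{if $E$ has a cycle}.\end{cases}
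\end{equation}
\end{introthm}

The graph need not be countable or row-finite. In particular, the two graphs on two vertices left open in the introduction of \cite{EFS26} give algebras of nuclear dimension one.

The proof in \cite{EFS26} is an induction through the gauge-invariant ideals. It rests on Szab\'o's $KK$-uniqueness theorem, on absorption theorems for extensions, and on the classification of $\mathcal O_\infty$-stable maps. Those tools also yield a general theorem on extensions (\cite[Theorem~C]{EFS26}), which we do not reprove. For graphs, we replace them all by the following elementary fact.

\begin{introthm}\label{thm:B}
Let $b,c,g_0,g_1$ be commuting positive contractions in a unital $C^*$-algebra $D$ such that
\begin{equation}\label{eq:B1}
bc=bg_0=bg_1=0\quad\text{and}\quad c(g_1-g_0)=g_1-g_0.
\end{equation}
Let $m\geq1$, and suppose there are $w_1,\dots,w_m\in D$ with
\begin{equation}\label{eq:B2}
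w_i^*w_i=c^2\quad\text{and}\quad bw_i=\tfrac im w_i,\qquad i=1,\dots,m.
\end{equation}
Then there is a unitary $U\in D$ with $\|U(b+g_0)U^*-(b+g_1)\|\leq 2/m$.
\end{introthm}

Apart from textbook material on $C^*$-algebras and graph algebras, we use only the lifting theorem for order zero maps with finite-dimensional domain and the basic permanence properties of nuclear dimension. We do not assume the value of the nuclear dimension of the Toeplitz algebra or of any Kirchberg algebra.

\subsection*{Discussion of methods}

One should picture $b$ in Theorem~\ref{thm:B} as a staircase with steps at heights $1/m,2/m,\dots,1$, each containing a copy of the support of $c$. The theorem says that, next to such a staircase, any change made under $c$ can be approximately undone by a unitary. We apply it in central sequence algebras, where conjugation by a unitary turns a color into a color.

Two standard reductions let us assume that $E$ is finite and has a loop at every vertex. We choose a clopen set $M$ of infinite paths which has long return times and is visited by all but finitely many paths. Cutting the generators of $C^*(E)$ along $M$ gives a subalgebra $B$ that resembles the Toeplitz algebra: modulo an AF ideal, it consists of matrix-valued functions on closed subsets of finitely many circles. Away from the cut, $C^*(E)$ looks like $B$. Two colors for $B$ therefore give two colors for $C^*(E)$, up to a remainder concentrated near $M$. By running around the loops we make $m$ copies of a neighborhood of $M$. We build a staircase on these copies, and it absorbs the remainder.

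The two colors for $B$ are found in the same way. This time the remainder lies between the ideal and the quotient, and the copies are made by running around the finitely many periodic orbits that avoid $M$.

Several of these ideas have a history. Absorbing a third color into one of the other two is the strategy of Brake and Winter (\cite{BW19}), continued in \cite{E20,EFS26}. The closest relative of our use of Theorem~\ref{thm:B} is the work of Guo, Li, Zhang, and Zhu on uniform Roe algebras (\cite{GLZZ26}). They match the boundary of a partition with many copies in its interior, and then move one color by an almost central operator. The eigenvalue shuffle in Lemma~\ref{lem:shuffle} is of the kind familiar from Goodearl's examples of real rank zero (\cite{Go92}). Wei uses clopen markers and first visit times to obtain nuclear dimension one for aperiodic surjective local homeomorphisms of zero-dimensional compact metrizable spaces (\cite{Wei26}). For graphs, the periodic points are the whole difficulty.

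\subsection*{AI Statement} The arguments and the text of this paper were produced by an AI system.

\section{One-colored maps}

We write cpc for completely positive and contractive. A cpc map is \emph{order zero}, or cpc$_\perp$, if it preserves orthogonality of positive elements.

\begin{defi}
A map $\phi\colon A\to C$ between $C^*$-algebras is \emph{one-colored} if $\phi=\psi\circ\theta$ for a finite-dimensional $C^*$-algebra $F$, a cpc map $\theta\colon A\to F$, and a cpc$_\perp$ map $\psi\colon F\to C$.
\end{defi}

In these terms, $\ndim A\leq n$ means that $\mathrm{id}_A$ is a point-norm limit of sums of $n+1$ one-colored maps $A\to A$ (\cite[Definition~2.1]{WZ10}). Nuclear dimension does not increase on passing to quotients or hereditary subalgebras, and it is unchanged on passing to a full corner (\cite[Propositions~2.3 and~2.5, Corollary~2.8]{WZ10}). We have $\ndim{C(\bT)}=1$, and if $\ndim A=0$, then each countable subset of $A$ lies in an AF subalgebra (\cite[Remark~2.2(iii), Propositions~2.4 and~2.6]{WZ10}).

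Fix a free ultrafilter $\omega$ on the positive integers. We write $A_\omega$ for the norm ultrapower of $A$, which contains $A$ as the constant sequences. Given $C^*$-subalgebras $C_L\subseteq A$ for $L\geq1$, let $\prod_\omega C_L\subseteq A_\omega$ consist of the classes of bounded sequences $(c_L)_L$ with $c_L\in C_L$. Positive contractions lift to sequences of positive contractions, and in the unital case unitaries lift to sequences of unitaries. A map $A\to\prod_\omega C_L$ is \emph{sequentially one-colored} if it is induced by a sequence of one-colored maps $A\to C_L$.

\begin{lem}\label{lem:colors}
Let $A$ and $C$ be $C^*$-algebras.
\begin{enumerate}
\item\label{it:sum} A one-colored map stays one-colored when it is preceded by a cpc map or followed by a cpc$_\perp$ map. The sum of two one-colored maps into orthogonal subalgebras of $C$ is a one-colored map into $C$.
\item\label{it:extend} A one-colored map from a $C^*$-subalgebra of $A$ into $C$ extends to a one-colored map $A\to C$.
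\item\label{it:lift} A one-colored map $A\to\prod_\omega C_L$ is sequentially one-colored.
\item\label{it:AF} Let $C_L\subseteq A$ be AF subalgebras, let $g\in A_\omega\cap A'$ be a positive contraction with $gA\subseteq\prod_\omega C_L$, and let $\cF\subseteq A$ be finite. Then some sequentially one-colored map $A\to\prod_\omega C_L$ agrees with $a\mapsto ga$ on $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim in \ref{it:sum} is immediate, and for the second one takes the direct sum of the two finite-dimensional algebras. Part \ref{it:extend} follows from Arveson's theorem that cpc maps into finite-dimensional $C^*$-algebras extend. A cpc$_\perp$ map from a finite-dimensional $C^*$-algebra into a quotient has a cpc$_\perp$ lift (\cite[Proposition~1.2.4]{Wi09}); applied to $\prod_L C_L\to\prod_\omega C_L$, this gives \ref{it:lift}.

For \ref{it:AF}, represent $g$ by positive contractions $g_L\in A$, and for $a\in\cF$ represent $ga$ by elements $a_L\in C_L$. Choose a finite-dimensional subalgebra $F_L\subseteq C_L$ that contains each $a_L$ to within $1/L$, and extend $\mathrm{id}_{F_L}$ to a cpc map $\theta_L\colon A\to F_L$. The maps $a\mapsto\theta_L(g_L^{1/2}ag_L^{1/2})$ are as required.
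\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

Fix $m\geq1$ and put $\Delta(t)=\operatorname{diag}(t,\frac1m,\frac2m,\dots,1)\in M_{m+1}$ for $t\in[0,1]$. The ordered list of eigenvalues of $\Delta(t)$ hardly depends on $t$. The next lemma sorts them continuously.

\begin{lem}\label{lem:shuffle}
There is a continuous path of unitaries $W\colon[0,1]\to M_{m+1}$ such that $\|W(t)^*\Delta(t)W(t)-\Delta(0)\|\leq1/m$ for all $t$.
\end{lem}

\begin{proof}
Number the coordinates $0,\dots,m$. Let $T_i$ be the permutation matrix exchanging coordinates $i$ and $i+1$, and set $W_0=1$ and $W_{i+1}=W_iT_i$. Then
\begin{equation}
W_i^*\Delta(t)W_i=\operatorname{diag}\big(\tfrac1m,\dots,\tfrac im,\,t,\,\tfrac{i+1}m,\dots,1\big),
\end{equation}
with $t$ in position $i$. On $I=[\frac im,\frac{i+1}m]$, put $W(t)=W_iR(t)$, where $R$ is a path of unitaries from $1$ to $T_i$ acting only on coordinates $i$ and $i+1$. For $t\in I$, the matrix $W(t)^*\Delta(t)W(t)-\Delta(0)$ is a direct sum of scalars in $\{0,1/m\}$ and one $2\times2$ block. That block is a difference of two self-adjoint matrices with spectrum in $I$, so its norm is at most $1/m$.
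\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $w_i=\frac mi bw_i$, each of $c$, $g_0$, and $g_1$ annihilates $w_i$ from the left. Also $\frac im w_i^*w_j=w_i^*bw_j=\frac jm w_i^*w_j$, so $w_i^*w_j=0$ for $i\neq j$. The row $w=(c,w_1,\dots,w_m)$ therefore satisfies
\begin{equation}\label{eq:row}
w^*w=c^21_{m+1}\quad\text{and}\quad(b+g_j)w=w\Delta(g_j),\qquad j=0,1.
\end{equation}
Consider the unitary matrix $z=W(g_1)W(g_0)^*$ over the commutative algebra $C^*(1,c,g_0,g_1)$. Lemma~\ref{lem:shuffle} gives
\begin{equation}
\|\Delta(g_1)z-z\Delta(g_0)\|\leq2/m.
\end{equation}
At each character where $c\neq1$ we have $g_0=g_1$, and hence $z=1$. Thus $c(z-1)=z-1$. Put $U=1+w(z-1)w^*$. Then
\begin{equation}
U^*U=1+w\big((z^*-1)+(z-1)+(z^*-1)(z-1)\big)w^*=1,
\end{equation}
and likewise $UU^*=1$. Finally, $w(\Delta(g_1)-\Delta(g_0))w^*=c(g_1-g_0)c=g_1-g_0$, so \eqref{eq:row} yields
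\begin{equation}
\begin{split}
(b+g_1)U-U(b+g_0)&=g_1-g_0+w\big(\Delta(g_1)(z-1)-(z-1)\Delta(g_0)\big)w^*\\
&=w\big(\Delta(g_1)z-z\Delta(g_0)\big)w^*.
\end{split}
\end{equation}
As $\|w\|\leq1$, this has norm at most $2/m$.
\end{proof}

\section{Graph algebra prerequisites}\label{sec:graphs}

Our conventions are those of \cite{R05}. For a directed graph $E=(E^0,E^1,r,s)$, a \emph{Cuntz--Krieger $E$-family} consists of mutually orthogonal projections $p_v$ for $v\in E^0$ and partial isometries $s_e$ for $e\in E^1$ with mutually orthogonal ranges. These must satisfy $s_e^*s_e=p_{s(e)}$, $s_es_e^*\leq p_{r(e)}$, and
\begin{equation}
p_v=\sum_{r(e)=v}s_es_e^*\qquad\text{if }0<|r^{-1}(v)|<\infty.
\end{equation}
The algebra $C^*(E)$ is generated by a universal such family, in which every $p_v$ is non-zero. A path is a vertex or a word $\mu=e_1\cdots e_n$ with $s(e_i)=r(e_{i+1})$, and we put $s_v=p_v$ and $s_\mu=s_{e_1}\cdots s_{e_n}$. The elements $s_\mu s_\nu^*$ with $s(\mu)=s(\nu)$ span a dense subalgebra. A \emph{source} is a vertex that receives no edges, and a \emph{loop} is an edge $e$ with $r(e)=s(e)$.

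\emph{For the rest of this section and in Section~\ref{sec:loops}, $E$ is a finite graph with a loop $e_v$ at each vertex $v$, and $A=C^*(E)$.} Then $A$ is unital and is generated by the $s_e$.

Let $X$ be the zero-dimensional compact metrizable space of infinite paths $x=x_1x_2\cdots$, with the shift $\sigma(x)=x_2x_3\cdots$. We regard $C(X)$ as a subalgebra of $A$ by identifying $s_\mu s_\mu^*$ with the indicator function of the set $Z(\mu)$ of paths beginning with $\mu$. For $g\in C(X)$, the element $g_e=s_e^*gs_e$ is the function equal to $g(ex)$ at $x\in Z(s(e))$ and to zero elsewhere, and $gs_e=s_eg_e$.

Let $A_0\supseteq C(X)$ be the commutant in $A$ of the vertex projections. By the Cuntz--Krieger relations, $\Lambda(a)=\sum_es_eas_e^*$ defines a unital $^*$-endomorphism of $A_0$, and $\Lambda(g)=g\circ\sigma$ for $g\in C(X)$. We have $s_ea=\Lambda(a)s_e$ and $as_e^*=s_e^*\Lambda(a)$, so
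\begin{equation}\label{eq:central}
\|[s_e,a]\|,\ \|[s_e^*,a]\|\leq\|\Lambda(a)-a\|,\qquad a\in A_0.
\end{equation}
The loops provide an isometry
\begin{equation}\label{eq:V}
V=\sum_{v\in E^0}s_{e_v}\in A_0\quad\text{with}\quad Va=\Lambda(a)V,\qquad a\in A_0.
\end{equation}

\begin{defi}
A point $x\in X$ \emph{visits} a set $M$ if $\sigma^j(x)\in M$ for some $j\geq0$. A \emph{marker} is a clopen set visited by all but finitely many points of $X$. A set $M$ is \emph{$N$-separated} if $M\cap\sigma^{-j}(M)=\emptyset$ for $1\leq j\leq N$.
\end{defi}

Since $\sigma$ is finite-to-one, the preimage of a marker under $\sigma$ is a marker. The next result is a one-sided form of Krieger's marker lemma (\cite{Kr82}); compare \cite[Lemma~4.1]{Wei26} and the forward-independent hitting sets of \cite{GH24}. The merging step is in the spirit of \cite{CL74}.

\begin{lem}\label{lem:marker}
For each $N\geq1$ there is an $N$-separated marker.
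\end{lem}

\begin{proof}
For $S\subseteq X$, write $S^+=\bigcup_{j=0}^N\sigma^{-j}(S)$. Given $N$-separated clopen sets $S_1$ and $S_2$, put
\begin{equation}
T=S_2\setminus S_1^+\quad\text{and}\quad S=T\cup(S_1\setminus T^+).
\end{equation}
The next $N$ iterates of a point of $T$ avoid $S_1\cup S_2$, and those of a point of $S_1\setminus T^+$ avoid $S_1\cup T$. So the clopen set $S$ is $N$-separated. Every point of $S_1$ visits $S$, and every point of $S_2$ lies in $T$ or visits $S_1$. By induction, given finitely many $N$-separated clopen sets, there is an $N$-separated clopen set visited by every point of their union.

The compact set $K=\{x:x_1\neq x_{N!+1}\}$ contains no point of period at most $N$, so it is covered by finitely many $N$-separated clopen sets. Hence some $N$-separated clopen set $M$ is visited by every point of $K$. A point $x$ that does not visit $M$ cannot visit $K$, and so $\sigma^{N!}(x)=x$. There are only finitely many such points.
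\end{proof}

We now cut $A$ along a marker $M$. Let
\begin{equation}
\tau\colon X\to\{0,1,\dots,\infty\},\qquad\tau(x)=\inf\{j\geq0:\sigma^j(x)\in M\},
\end{equation}
be the first visit time. It is continuous, and $\tau=\tau\circ\sigma+1$ off $M$. For $j\in\bZ$, let $q_j$ and $Q_j$ be the indicator functions of the clopen sets $\{\tau=j\}$ and $\{\tau\leq j\}$. The elements $t_e=(1-q_0)s_e$ satisfy
\begin{equation}\label{eq:degree}
t_eq_j=q_{j+1}t_e\quad(j\in\bZ)\qquad\text{and}\qquad\sum_et_eq_jt_e^*=q_{j+1}\quad(j\geq0).
\end{equation}
Let $\cB$ be the $^*$-algebra generated by the $t_e$ and the locally constant functions on $X$. We call its closure $B$ the \emph{cut algebra} of $M$. By \eqref{eq:degree}, $\cJ=\bigcup_nQ_n\cB Q_n$ is a $^*$-ideal of $\cB$. Let $J$ be its closure and let $\pi\colon B\to B/J$ be the quotient map.

\begin{lem}\label{lem:cut}
The cut algebra $B$ of a marker has the following properties.
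\begin{enumerate}
\item\label{it:cutAF} Each $Q_nBQ_n$ is an AF algebra.
\item\label{it:cutu} There are an integer $d\geq1$ and a contraction $u\in\cB$ such that $u+\cJ$ is a central unitary of $\cB/\cJ$ and $uq_j=q_{j+d}u$ for all $j\in\bZ$.
\item\label{it:cuth} Given a finite set $\cG\subseteq B$ and $\epsilon>0$, there are a positive contraction $h\in B$ with $\pi(h)$ central and one-colored maps $\psi^0,\psi^1\colon B\to B/J$ such that
\[
\|\psi^0(a)-\pi(ha)\|<\epsilon\quad\text{and}\quad\|\psi^1(a)-\pi((1-h)a)\|<\epsilon,\qquad a\in\cG.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $gt_e=t_eg_e$ for $g\in C(X)$. Moreover, $t_e^*t_e$ is a locally constant function, and $t_e^*t_f=0$ for $e\neq f$. So $\cB$ is spanned by the elements $t_{e_1}\cdots t_{e_j}\,g\,t_{f_l}^*\cdots t_{f_1}^*$ with $j,l\geq0$ and $g$ locally constant. As $q_0t_e=0$, it follows that $q_0Bq_0=C(M)$. Let $T$ be the finite row with entries $t_{e_1}\cdots t_{e_j}q_0$, where $0\leq j\leq n$ and $e_1,\dots,e_j\in E^1$. By \eqref{eq:degree}, $TT^*=Q_n$. Thus $a\mapsto T^*aT$ identifies $Q_nBQ_n$ with a corner of a matrix algebra over the AF algebra $C(M)$, proving \ref{it:cutAF}.

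Next we describe $\cB/\cJ$. The set $Y=\{\tau=\infty\}$ is finite, and $\sigma(Y)\subseteq Y$. By compactness, a locally constant function that vanishes on $Y$ belongs to $\cJ$. For each $y\in Y$, choose a clopen set $S_y\subseteq Z(y_1)\setminus M$ with $S_y\cap Y=\{y\}$ and $\sigma(S_y)\cap Y=\{\sigma(y)\}$, and put
\begin{equation}\label{eq:vy}
\delta_y=1_{S_y}+\cJ\quad\text{and}\quad v_y=1_{S_y}t_{y_1}+\cJ.
\end{equation}
The $\delta_y$ are orthogonal projections with sum $1$, and $v_yv_y^*=\delta_y$ and $v_y^*v_y=\delta_{\sigma(y)}$. These elements generate $\cB/\cJ$, since $g+\cJ=\sum_yg(y)\delta_y$ and $t_e+\cJ=\sum_{y_1=e}v_y$.

Choose a set $O$ containing one point from each periodic orbit in $Y$. For $o\in O$, let $d_o$ be its period and let $Y_o$ be the set of points of $Y$ that visit $\{o\}$. These sets partition $Y$. For $y\in Y_o$, take the least $l\geq0$ with $\sigma^l(y)=o$ and put
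\begin{equation}
f_y=v_yv_{\sigma(y)}\cdots v_{\sigma^{l-1}(y)}\quad\text{and}\quad z_o=v_ov_{\sigma(o)}\cdots v_{\sigma^{d_o-1}(o)},
\end{equation}
where $f_o=\delta_o$. Then $f_y$ is a partial isometry from $\delta_o$ onto $\delta_y$, and $z_o$ is a unitary in the corner defined by $\delta_o$. Further, $v_y=f_yf_{\sigma(y)}^*$ for $y\notin O$, and $v_o=z_of_{\sigma(o)}^*$. Writing $e_{y,y'}$ for matrix units, we obtain a surjective $^*$-homomorphism
\begin{equation}\label{eq:circle}
\bigoplus_{o\in O}\bC[z,z^{-1}]\otimes M_{|Y_o|}\to\cB/\cJ,\qquad z^l\otimes e_{y,y'}\mapsto f_yz_o^lf_{y'}^*.
\end{equation}

Let $d$ be a common multiple of the $d_o$. By \eqref{eq:circle}, $\sum_o\sum_{y\in Y_o}f_yz_o^{d/d_o}f_y^*$ is a central unitary. Lift it to $u_0\in\cB$ using the representatives in \eqref{eq:vy}. Each term has $d$ more factors $t_e$ than factors $t_e^*$, so $u_0q_j=q_{j+d}u_0$. Choose $n$ with $1-u_0^*u_0\in Q_n\cB Q_n$. Then $u=u_0(1-Q_n)$ satisfies $u^*u=1-Q_n$, and \ref{it:cutu} follows.

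The map \eqref{eq:circle} induces a surjection of $\bigoplus_oC(\bT,M_{|Y_o|})$ onto $B/J$. So $B/J$ is a finite direct sum of algebras $C(K,M_l)$ with $K\subseteq\bT$ closed. The function $h_n(z)=\frac12(1+\operatorname{Re}z^n)$ is non-zero exactly on $n$ disjoint open arcs $I$ of length $2\pi/n$. For each arc that meets $K$, pick $z_I\in I\cap K$. The map $a\mapsto\sum_Ih_n1_I\,a(z_I)$ on $C(K,M_l)$ is one-colored. By uniform continuity, the distance from its value at $a$ to $h_na$ tends to zero as $n\to\infty$. The same argument applies to $1-h_n$. To obtain \ref{it:cuth}, do this in every summand with $n$ large, precompose with $\pi$, and lift $h_n$ to a positive contraction $h\in B$.
\end{proof}

\section{Finite graphs with a loop at every vertex}\label{sec:loops}

We apply Theorem~\ref{thm:B} twice, first for a cut algebra and then for $A$. Each proof makes its own choice of $m$ and uses the following functions. Given $m\geq1$, put $\ell=5m+5$ and choose continuous functions $\rho,\gamma,\beta\colon\bR\to[0,1]$ such that
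\begin{itemize}
\item the remainder $\rho$ is supported in $[1,3]$, and $\rho(2)=1$;
\item the collar $\gamma$ is supported in $[0,4]$ and equals $1$ on $[1,3]$;
\item the staircase $\beta$ is supported in $[4,\ell]$ and equals $i/m$ on $[5i,5i+4]$ for $i=1,\dots,m$.
\end{itemize}
Set $\eta=1-\beta-\rho$. Then $0\leq\eta\leq1$ and
\begin{equation}\label{eq:profiles}
\gamma\rho=\rho,\qquad\beta\gamma=\beta\rho=0,\qquad\beta(2)=\eta(2)=0.
\end{equation}

\begin{prop}\label{prop:cut}
Let $B$ be the cut algebra of a marker, let $N\geq1$, and put $C=(1-Q_N)B(1-Q_N)$. Given a finite set $\cG\subseteq B$ and $\epsilon>0$, there are a positive contraction $k\in C$ and one-colored maps $\phi^0\colon B\to C$ and $\phi^1\colon B\to B$ such that, for all $a\in\cG$,
\begin{equation}\label{eq:cutcolors}
\|[k,a]\|<\epsilon,\qquad\|\phi^0(a)-ka\|<\epsilon,\qquad\|\phi^1(a)-(1-k)a\|<\epsilon.
\end{equation}
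\end{prop}

\begin{proof}
We may assume that $\cG$ consists of contractions. Fix $m>4/\epsilon$, and take $u,d,h,\psi^0,\psi^1$ from Lemma~\ref{lem:cut}, applied to $\cG$ and $\epsilon/2$. Only indices $L\geq N$ will be considered. For $\xi\in C([-\infty,\infty])$, define
\begin{equation}
\xi_L=\xi\Big(\ell+1-\frac{\tau}{dL}\Big)\in C(X)\quad\text{and}\quad\hat\xi=(\xi_L)_L\in B_\omega.
\end{equation}
By uniform continuity, $[\xi_L,t_e]=(1-q_0)(\xi_L-\xi_L\circ\sigma)s_e\to0$. So $\xi\mapsto\hat\xi$ is a unital $^*$-homomorphism into $D=B_\omega\cap B'$.

We first construct the copies of the collar. Fix $i\in\{1,\dots,m\}$, let $\gamma^i=\gamma(\,\cdot-5i)$, and put $y_L=u^{5iL}\gamma^i_L$. Note that $\gamma_L^i$ is a finite linear combination of projections $q_j$ with $j\geq dL$. Let $a\in\cB$. The elements $1-u^*u$, $1-uu^*$, and $[u,a]$ lie in $\cJ$, so there is $j_0$ such that they annihilate $q_j$ for all $j\geq j_0$. For $j\geq j_0$ and every $l\geq1$, it follows that $u^lq_j$ is a partial isometry from $q_j$ onto $q_{j+ld}$, and that
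\begin{equation}
[u^l,a]q_j=\sum_{p=0}^{l-1}u^{l-1-p}[u,a]q_{j+pd}\,u^p=0.
\end{equation}
Hence, for all large $L$,
\begin{equation}
y_Ly_L^*=(\gamma_L)^2,\qquad y_L\beta_L=\tfrac imy_L,\qquad\|[y_L,a]\|\leq\|[\gamma_L^i,a]\|.
\end{equation}
So the elements $w_i=(y_L^*)_L$ lie in $D$ and satisfy \eqref{eq:B2} with $b=\hat\beta$ and $c=\hat\gamma$.

Since $\eta(2)=0$, we can write $\eta=\eta^-+\eta^+$ with continuous functions $\eta^-$ supported in $[-\infty,2]$ and $\eta^+$ supported in $[2,\infty]$. With $R_L=Q_{(\ell-1)dL}$, we have
\begin{equation}\label{eq:supports}
\eta_L^-\leq1-R_L,\qquad\eta_L^+\leq R_L,\qquad\beta_L\leq R_L-Q_N,\qquad\rho_L\leq1-Q_N.
\end{equation}
In particular, $\hat\eta^-J=0$. As $\pi(h)$ is central, the elements
\begin{equation}
g_0=\hat\eta^-h\quad\text{and}\quad g_1=g_0+\hat\rho
\end{equation}
belong to $D$. The element $h\in B$ commutes with every $\hat\xi$, so $\hat\beta,\hat\gamma,g_0,g_1$ are commuting positive contractions. They satisfy \eqref{eq:B1} by \eqref{eq:profiles} and \eqref{eq:supports}. Theorem~\ref{thm:B} now gives a unitary $U\in D$ with
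\begin{equation}\label{eq:U1}
\|U(\hat\beta+g_0)U^*-\tilde k\|<\epsilon/2,\qquad\text{where }\tilde k=\hat\beta+g_1.
\end{equation}
Here $1-\tilde k=\hat\eta^++\hat\eta^-(1-h)$, and $\tilde k$ is a positive contraction in $C_\omega\cap B'$.

It remains to assemble the two colors. Since $\hat\eta^-$ commutes with $B$ and annihilates $J$, there is a cpc$_\perp$ map
\begin{equation}
\kappa\colon B/J\to\prod\nolimits_\omega(1-R_L)B(1-R_L),\qquad\kappa(\pi(a))=\hat\eta^-a.
\end{equation}
The maps $\kappa\circ\psi^0$ and $\kappa\circ\psi^1$ are sequentially one-colored by Lemma~\ref{lem:colors}\ref{it:sum} and~\ref{it:lift}. Apply Lemma~\ref{lem:colors}\ref{it:AF} to $\hat\beta$ with the algebras $(R_L-Q_N)B(R_L-Q_N)$, and to $\hat\eta^+$ with the algebras $R_LBR_L$. These algebras are AF by Lemma~\ref{lem:cut}\ref{it:cutAF}, and they are orthogonal to $1-R_L$. Adding the resulting maps to $\kappa\circ\psi^0$ and $\kappa\circ\psi^1$, respectively, gives sequentially one-colored maps $\Phi^0\colon B\to C_\omega$ and $\Phi^1\colon B\to B_\omega$ with
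\begin{equation}
\|\Phi^0(a)-(\hat\beta+g_0)a\|<\epsilon/2\quad\text{and}\quad\|\Phi^1(a)-(1-\tilde k)a\|<\epsilon/2,\qquad a\in\cG.
\end{equation}
As $U$ commutes with $Q_N$, the element $(1-Q_N)U$ is a unitary of $C_\omega$ and lifts to unitaries of $C$. So $U\Phi^0(\,\cdot\,)U^*\colon B\to C_\omega$ is sequentially one-colored. By \eqref{eq:U1} and $U\in B'$, we have $\|U\Phi^0(a)U^*-\tilde ka\|<\epsilon$ for $a\in\cG$. Lift $\tilde k$ to positive contractions in $C$, and lift $U\Phi^0(\,\cdot\,)U^*$ and $\Phi^1$ to one-colored maps. The $L$th terms satisfy \eqref{eq:cutcolors} for $\omega$-many $L$.
\end{proof}

The first color in Proposition~\ref{prop:cut} avoids the corner defined by $Q_N$. That corner is where the next staircase will go.

\begin{thm}\label{thm:loops}
If $E$ is a finite graph with a loop at every vertex, then $\ndim{C^*(E)}\leq1$.
\end{thm}

\begin{proof}
Fix $m\geq1$ and a finite set $\cF\subseteq A$ of contractions containing every $s_e$. We will find two sequentially one-colored maps $A\to A_\omega$ whose sum is within $2/m$ of the inclusion on $\cF$. Passing to a suitable index then proves the theorem, since $m$ and $\cF$ are arbitrary.

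For each $L\geq1$, Lemma~\ref{lem:marker} gives an $\ell L$-separated marker $K_L$. The projections $P_{L,j}=\Lambda^j(1_{K_L})$ for $0\leq j\leq\ell L$ are mutually orthogonal. For $\xi\in\{\rho,\gamma,\beta\}$ and $1\leq i\leq m$, define
\begin{equation}
\xi_L=\sum_{j=0}^{\ell L}\xi(j/L)P_{L,j}\quad\text{and}\quad w_{i,L}=\sum_{j=0}^{4L}\gamma(j/L)\Lambda^j(V^{5iL}P_{L,0}),
\end{equation}
and put $\eta_L=1-\beta_L-\rho_L$. By \eqref{eq:V}, $\Lambda^j(V^{5iL}P_{L,0})$ is a partial isometry with initial projection $P_{L,j}$ and final projection under $P_{L,j+5iL}$. Therefore
\begin{equation}\label{eq:copies}
w_{i,L}^*w_{i,L}=(\gamma_L)^2\quad\text{and}\quad\beta_Lw_{i,L}=\tfrac imw_{i,L}.
\end{equation}
In each of the two sums, the terms have orthogonal initial projections and orthogonal final projections, the end coefficients vanish, and $\Lambda$ shifts the index by one. Hence
\begin{equation}
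\|\Lambda(\xi_L)-\xi_L\|\leq\sup_t|\xi(t)-\xi(t-1/L)|\to0,
\end{equation}
and in the same way $\|\Lambda(w_{i,L})-w_{i,L}\|\to0$. By \eqref{eq:central}, our sequences define elements $\hat\rho,\hat\gamma,\hat\beta,\hat\eta,w_1,\dots,w_m$ of $D=A_\omega\cap A'$.

Now cut at height $2L$: let $B_L$ be the cut algebra of the marker $M_L=\sigma^{-2L}(K_L)$, and let $R_L\in B_L$ be the corresponding projection $Q_{\ell L}$. For $2L\leq j\leq\ell L$, a point of $\sigma^{-j}(K_L)$ reaches $M_L$ after $j-2L$ steps, so $\beta_L\leq R_L$. We claim that
\begin{equation}\label{eq:inside}
\hat\eta A\subseteq\prod\nolimits_\omega B_L\quad\text{and}\quad\hat\beta A\subseteq\prod\nolimits_\omega R_LB_LR_L.
\end{equation}
Indeed, $\eta_L$ vanishes on $M_L$ by \eqref{eq:profiles}, so $\eta_L^{1/n}s_e=\eta_L^{1/n}(1-1_{M_L})s_e\in B_L$ for all $n\geq1$. If each of $a_1,\dots,a_n$ is of the form $s_e$ or $s_e^*$, then centrality of $\hat\eta$ gives
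\begin{equation}
\hat\eta a_1\cdots a_n=(\hat\eta^{1/n}a_1)\cdots(\hat\eta^{1/n}a_n)\in\prod\nolimits_\omega B_L.
\end{equation}
This proves the first inclusion. The second follows from the same argument together with $\beta_L\leq R_L$.

For $a\in\cF$, represent $\hat\eta a$ by elements $a_L\in B_L$. Apply Proposition~\ref{prop:cut} to $B_L$ with $N=\ell L$, tolerance $1/L$, and the finite set
\begin{equation}
\{a_L:a\in\cF\}\cup\{\rho_L,\gamma_L,\eta_L\}.
\end{equation}
Writing $C_L=(1-R_L)B_L(1-R_L)$, we obtain a positive contraction $k_L\in C_L$ and one-colored maps $\phi_L^0\colon B_L\to C_L$ and $\phi_L^1\colon B_L\to B_L$. The element $k=(k_L)_L\in A_\omega$ is orthogonal to $\hat\beta$. It commutes with $\hat\rho$, $\hat\gamma$, $\hat\eta$, and each $\hat\eta s_e$. Put
\begin{equation}
g_0=\hat\eta k\quad\text{and}\quad g_1=g_0+\hat\rho.
\end{equation}
Then $\hat\beta,\hat\gamma,g_0,g_1$ are commuting positive contractions. They lie in $D$, because $g_0s_e=k\hat\eta s_e=\hat\eta s_ek=s_eg_0$. By \eqref{eq:profiles} and \eqref{eq:copies}, Theorem~\ref{thm:B} applies with $b=\hat\beta$ and $c=\hat\gamma$. It gives a unitary $U\in D$ such that
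\begin{equation}\label{eq:U2}
\|U(\hat\beta+\hat\eta k)U^*-(\hat\beta+\hat\eta k+\hat\rho)\|\leq2/m.
\end{equation}

Extend $\phi_L^0$ and $\phi_L^1$ to $A$ using Lemma~\ref{lem:colors}\ref{it:extend}. The maps $a\mapsto\phi_L^j(\eta_L^{1/2}a\eta_L^{1/2})$ for $j=0,1$ induce sequentially one-colored maps $\Phi^0\colon A\to\prod_\omega C_L$ and $\Phi^1\colon A\to A_\omega$. Since $(\eta_L^{1/2}a\eta_L^{1/2})_L$ and $(a_L)_L$ both represent $\hat\eta a$, we have
\begin{equation}
\Phi^0(a)=\hat\eta ka\quad\text{and}\quad\Phi^1(a)=\hat\eta(1-k)a,\qquad a\in\cF.
\end{equation}
By \eqref{eq:inside}, Lemma~\ref{lem:cut}\ref{it:cutAF}, and Lemma~\ref{lem:colors}\ref{it:AF}, there is a sequentially one-colored map $\Theta\colon A\to\prod_\omega R_LB_LR_L$ with $\Theta(a)=\hat\beta a$ for $a\in\cF$. As $R_L$ is orthogonal to $C_L$, the map $\Theta+\Phi^0$ is sequentially one-colored, and so is its conjugate by $U$. Finally, $\hat\beta+\hat\rho+\hat\eta=1$ and $U$ commutes with $A$, so \eqref{eq:U2} gives
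\begin{equation}
\|U(\Theta+\Phi^0)(a)U^*+\Phi^1(a)-a\|\leq2/m,\qquad a\in\cF,
\end{equation}
as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

There is no condition on cycles to preserve, so the passage to arbitrary graphs is brief. Both steps are known constructions, and we include the proofs. The first is the collapse of a vertex (cf.\ \cite{CG06,So13}).

\begin{lem}\label{lem:nosources}
If $E$ is a finite graph without sources, then $\ndim{C^*(E)}\leq1$.
\end{lem}

\begin{proof}
We use induction on $|E^0|$. By Theorem~\ref{thm:loops}, which covers the case of one vertex, we may assume that some vertex $v$ has no loop. Then $p_v=\sum_{r(f)=v}s_fs_f^*$, and each $f$ in this sum has $s(f)\neq v$. So the projection $p=1-p_v$ is full.

Let $F$ be the graph with vertex set $E^0\setminus\{v\}$ whose edges are the edges of $E$ not incident to $v$, together with the paths $ef$ with $s(e)=r(f)=v$. Ranges and sources are as in $E$. Then $F$ has no sources. The projections $p_w$ for $w\neq v$ and the partial isometries $s_\mu$ for $\mu\in F^1$ form a Cuntz--Krieger $F$-family, since $s_es_e^*=\sum_{r(f)=v}s_{ef}s_{ef}^*$ when $s(e)=v$.

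This family generates $pC^*(E)p$. Indeed, the corner is the closed span of the $s_\mu s_\nu^*$ with $s(\mu)=s(\nu)$ and $r(\mu),r(\nu)\neq v$. If $s(\mu)=v$, then $s_\mu s_\nu^*=\sum_{r(f)=v}s_{\mu f}s_{\nu f}^*$. So we only need paths with neither endpoint equal to $v$, and these are paths in $F$. Thus $pC^*(E)p$ is a quotient of $C^*(F)$, and
\begin{equation}
\ndim{C^*(E)}=\ndim{pC^*(E)p}\leq\ndim{C^*(F)}\leq1
\end{equation}
by the inductive hypothesis.
\end{proof}

The second step is a variant of a construction of Raeburn and Szyma\'nski (\cite[Lemma~1.2]{RS04}).

\begin{lem}\label{lem:local}
Let $G$ be a finite subgraph of a directed graph $E$, and let $A_G\subseteq C^*(E)$ be the $C^*$-subalgebra generated by the $p_v$ for $v\in G^0$ and the $s_e$ for $e\in G^1$. Then $A_G$ is a quotient of $C^*(F)$ for a finite graph $F$ without sources.
\end{lem}

\begin{proof}
Put $F^0=G^0\sqcup G^1$, and define mutually orthogonal projections, possibly zero, by
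\begin{equation}
P_e=s_es_e^*\quad(e\in G^1)\qquad\text{and}\qquad P_v=p_v-\sum_{e\in G^1,\ r(e)=v}P_e\quad(v\in G^0).
\end{equation}
With the convention $r(v)=v$, each $p_v$ is the sum of the $P_x$ with $x\in F^0$ and $r(x)=v$. For each $e\in G^1$ and $x\in F^0$ with $r(x)=s(e)$, give $F$ an edge from $x$ to $e$, and assign to it the partial isometry $s_eP_x$. For each $v\in G^0$, give $F$ a loop at $v$, and assign to it $P_v$. Every vertex of $F$ receives an edge. Since $(s_eP_x)^*(s_eP_x)=P_x$ and $\sum_xs_eP_xs_e^*=P_e$, we have a Cuntz--Krieger $F$-family. It generates $A_G$, because $\sum_xs_eP_x=s_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The algebras $A_G$, for finite subgraphs $G\subseteq E$, form a directed family with dense union in $C^*(E)$. By Lemma~\ref{lem:colors}\ref{it:extend},
\begin{equation}
\ndim{C^*(E)}\leq\sup_G\ndim{A_G}.
\end{equation}
The right-hand side is at most one by Lemmas~\ref{lem:nosources} and~\ref{lem:local}. If $E$ has no cycles, then each $G$ has only finitely many paths. In that case each $A_G$ is finite dimensional, and $\ndim{C^*(E)}=0$.

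The lower bound is the usual argument (cf.\ \cite[Theorem~2.4]{KPR98}). Let $\mu$ be a cycle based at $v$, so that $s_\mu s_\mu^*\leq p_v=s_\mu^*s_\mu$. If some vertex of $\mu$ receives an edge not on $\mu$, the inequality is strict. Then $s_\mu$ lies in no AF subalgebra, and $\ndim{C^*(E)}\neq0$. Otherwise, every path with range $v$ is an initial segment of a power of $\mu$, and $p_vC^*(E)p_v$ is generated by the unitary $s_\mu$. The gauge automorphisms $s_e\mapsto\lambda s_e$ for $\lambda\in\bT$ show that its spectrum is invariant under all rotations. This corner is therefore isomorphic to $C(\bT)$, and again $\ndim{C^*(E)}\geq1$.
\end{proof}

\end{document}
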